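\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
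\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\LT}{\mathsf{T}}
\newcommand{\ov}{\overline}

\title{Gorenstein duality for $p$-local compact groups at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd prime $p$ we determine the $p$-local compact groups $\cF$ whose cochain algebra $C^*(B\cF;\F_p)$ is Gorenstein, or equivalently satisfies local Gorenstein duality. This happens if and only if the rational cohomology of $B\cF$ is Gorenstein and $\cF$ contains a $p$-compact group with the same Sylow subgroup and the same reflections. For $p\ge5$ the second condition can be replaced by Borel's formula for an explicit dimension function. This answers, at odd primes, a question of Barthel, Castellana, Heard, and Valenzuela. It also characterizes connected $p$-compact groups by duality, and shows that duality fails for every exotic simple connected $p$-local compact group.
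\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a finite linear group in characteristic zero. The commutative algebra of its ring of invariants is governed by the reflections in $W$. By the theorem of Chevalley, Shephard, and Todd, the invariants are regular exactly when $W$ is generated by reflections. By work of Watanabe \cite{Wat} and Stanley \cite{Sta}, they are Gorenstein exactly when $W$ fixes the differential form
\[
\Big(\prod_s\alpha_s\Big)\,dx_1\wedge\dots\wedge dx_r,
\]
where $s$ runs through the reflections and $\alpha_s$ is an equation for the hyperplane fixed by $s$.

Dwyer, Greenlees, and Iyengar \cite{DGI} carried these notions over to ring spectra. The cochain algebra $R=C^*(X;\F_p)$ of a suitable $p$-complete space is regular precisely when $X$ is the classifying space of a $p$-compact group, and it is Gorenstein of shift $d$ when $\Hom_R(\F_p,R)\simeq\Sigma^d\F_p$. The second condition is much weaker than the first. It holds for the classifying space of every finite group, where it expresses Benson--Carlson duality \cite{BC,Gre}. It also holds for compact Lie groups with orientable adjoint representation \cite{BG97}, for $p$-compact groups \cite{DGI}, and for $p$-local finite groups \cite{CCM}. In all these cases the duality localizes at every prime ideal of the cohomology ring. This is called local Gorenstein duality. It is due to Benson and Greenlees \cite{BG08} for groups, and to Barthel, Castellana, Heard, and Valenzuela \cite{BCHV21} for $p$-compact groups and $p$-local finite groups.

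All of these examples are $p$-local compact groups in the sense of Broto, Levi, and Oliver \cite{BLO07}, and it is asked in \cite{BCHV21} whether a general $p$-local compact group satisfies local Gorenstein duality, or is at least Gorenstein. Some orientation hypothesis is certainly needed, as the compact Lie group $(S^1)^3\rtimes\{\pm1\}$ shows. Since there is no obstruction at all for $p$-local finite groups, exotic or not, one might expect that nothing more is needed. We show that at odd primes the opposite is true: duality forces a $p$-local compact group to be a $p$-compact group up to finite data.

To state this, let $\cF$ be a saturated fusion system over a discrete $p$-toral group $S$, with maximal torus $T$ of rank $r$ and Weyl group $W\le GL(L)$, where $L\cong\Z_p^r$. Let $\nu$ be the number of reflections in $W$. We call a $p$-compact group $G$ a \emph{core} of $\cF$ if it has Sylow subgroup $S$, the map $BS\to B\cF$ factors through $BG$, and the Weyl group of $G$ contains all the reflections of $W$. For $P\le S$, let $d(P)$ be the number $r+2\nu$ formed for the centralizer of $P$ in place of $\cF$.

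\begin{thm*}[Theorem \ref{thm:main}]
Let $p$ be odd. The following conditions on $\cF$ are equivalent.
\begin{enumerate}
\item $C^*(B\cF;\F_p)\to\F_p$ is Gorenstein.
\item $C^*(B\cF;\F_p)$ satisfies local Gorenstein duality.
\item The ring $\Q_p[L]^W$ is Gorenstein and $\cF$ has a core $G$.
\end{enumerate}
The shift is then $r+2\nu=\dim G$. For $p\ge5$ these conditions are also equivalent to:
\begin{enumerate}
\item[(4)] The ring $\Q_p[L]^W$ is Gorenstein, and whenever $P\trianglelefteq P'\le S$ and $P'/P\cong(\Z/p)^2$,
\[
d(P)+p\,d(P')=\sum_{P<U<P'}d(U).
\]
\end{enumerate}
\end{thm*}

The identity in (4) is Borel's formula for the dimensions of the fixed sets of an action on a sphere \cite{Bor}. For a connected compact Lie group, that sphere is the compactified adjoint representation. At $p=3$ condition (4) is necessary but not sufficient (Example \ref{ex:nonsplit}).

The core accounts for all the fusion that does not take place in the normalizer of the torus.

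\begin{thm*}[Theorem \ref{thm:structure}]
Let $p$ be odd, and let $\cF$ be Gorenstein with core $G$. Then $\cF$ is generated by the fusion system of $G$ and by $N_\cF(T)$. If $C_S(T)=T$, then $B\cF$ is the $p$-completion of the classifying space of an extension of a finite group by a connected $p$-compact group.
\end{thm*}

This gives a homotopical counterpart of the Chevalley--Shephard--Todd theorem.

\begin{cor*}[Corollary \ref{cor:cst}]
For $p$ odd, $B\cF$ is the classifying space of a connected $p$-compact group if and only if $C^*(B\cF;\F_p)$ is Gorenstein, $C_S(T)=T$, and $W$ is generated by reflections.
\end{cor*}

It also follows that none of the exotic simple $p$-local compact groups of Gonz\'alez, Lozano, and Ruiz \cite{GLR} is Gorenstein, although the one at $p=3$ has polynomial rational cohomology. Finally, the theorem decides when the fiber of a unitary embedding is a Poincar\'e duality space, which was also left open in \cite{BCHV21}.

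The proofs in \cite{CCM,BCHV21} proceed by ascent along a unitary embedding. We use instead the following description of the dualizing module, which is valid without any Gorenstein hypothesis.

\begin{thm*}[Theorem \ref{thm:dualizing}]
For any prime $p$, the graded dual of $\pi_*\Gamma_\fm C^*(B\cF;\F_p)$ is the colimit of the cohomology of the finite subgroups of $S$, taken along the transfers of the morphisms in $\cF$.
\end{thm*}

This colimit is an unstable module over the Steenrod algebra, so the algebraic Smith theory of Lannes, Dwyer--Wilkerson, and Lannes--Zarati \cite{Lan,DW91,LZ} applies to it. In Section \ref{sec:borel} we deduce that centralizers in a Gorenstein system are Gorenstein and that their shifts obey Borel's formula. In Section \ref{sec:recognition} we construct the core from this formula. That step uses the classification of $p$-compact groups by Andersen, Grodal, M{\o}ller, and Viruel \cite{AGMV}, and its induction over centralizers is modeled on theirs. Apart from Section \ref{sec:dualizing} and Theorem \ref{thm:dualizing}, our arguments rely on reflections having order prime to $p$, and we make no claim about $p=2$.

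\subsection*{Convention}
Cochains and cohomology have coefficients in $k=\F_p$ unless others are indicated. For a module spectrum $M$ we write $H^nM=\pi_{-n}M$ and $M^\vee=\Hom_k(M,k)$. A reflection is a nontrivial linear map of finite order that fixes a hyperplane pointwise. From Section \ref{ssec:shift} on, $p$ is odd.

\section{Dualizing modules for cochain algebras}\label{sec:dualizing}

In this section we express the Gorenstein condition in terms of a dualizing module, and then study how it behaves under localization, fibrations, and retracts.

\subsection{The Gorenstein condition}
We call a space $X$ \emph{Noetherian} if it is connected and $p$-complete, $\pi_1X$ is a finite $p$-group, and $H^*X$ is a Noetherian ring. Put $R=C^*X$. Let $\Gamma=\Gamma_\fm$ be local cohomology at the augmentation ideal, that is, the tensor product with the stable Koszul complex on a homogeneous system of parameters. By \cite[Proposition 9.3]{DGI} and its proof, $R\to k$ is proxy-regular and $\Gamma$ is $k$-cellular approximation. We say that $X$ is \emph{Gorenstein of shift $d$} if $\Hom_R(k,R)\simeq\Sigma^dk$.

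\begin{defn}
The dualizing module of a Noetherian space $X$ is $D_X=(\Gamma C^*X)^\vee$.
\end{defn}

The local cohomology spectral sequence shows that $H^*D_X$ is a finitely generated $H^*X$-module. Call a map $Y\to X$ of Noetherian spaces \emph{cohomologically finite} if $H^*Y$ is a finitely generated $H^*X$-module. In that case $\Gamma C^*Y$ may be formed over either cochain algebra, so there is an induced $R$-linear map $D_Y\to D_X$.

\begin{lem}\label{lem:free}
A Noetherian space $X$ is Gorenstein of shift $d$ if and only if $D_X\simeq\Sigma^{-d}R$, that is, if and only if $H^*D_X$ is free on one generator of degree $d$.
\end{lem}

\begin{proof}
Since $\pi_1X$ is a finite $p$-group, the Gorenstein condition implies $\Gamma R\simeq\Sigma^dR^\vee$, see \cite[Sections 2.2 and 3.3]{BCHV21}. The converse follows by applying $\Hom_R(k,-)$. Both modules are of finite type, so we may dualize.
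\end{proof}

\subsection{Local Gorenstein duality}
For a homogeneous prime $\fp$ of $H=H^*X$, let $I_\fp$ be the injective hull of $H/\fp$, and let $\Gamma_\fp$ be localization at $\fp$ followed by local cohomology at $\fp$. A module with injective homotopy is determined by its homotopy. Thus $R$ satisfies \emph{local Gorenstein duality of shift $d$}, in the sense of \cite{BCHV21}, if and only if $\pi_*\Gamma_\fp R\cong\Sigma^{d+n}I_\fp$ for all $\fp$, where $n=\dim H/\fp$. The next proof adapts the dual localization of Greenlees and Lyubeznik \cite{GL}.

\begin{lem}\label{lem:local}
A Noetherian space $X$ is Gorenstein of shift $d$ if and only if $C^*X$ satisfies local Gorenstein duality of shift $d$.
\end{lem}

\begin{proof}
Local duality at $\fm$ is the condition of Lemma \ref{lem:free}. For the converse it suffices to show that $\pi_*\Gamma_\fp D_X\cong\Sigma^nI_\fp$. Choose $x_1,\dots,x_n\in H$ of even degree that form a system of parameters modulo $\fp$. Let $B=k[x_1,\dots,x_n]$, with canonical module $\omega_B$ and graded field of fractions $K$.

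Let $M_j$ be the Koszul complex on the $j$th powers of a set of even degree elements generating $\fp$ up to radical. Then $\pi_*M_j$ is finitely generated and killed by a power of $\fp$. So it is finite over $B$, localizing it at $\fp$ is the same as applying $-\otimes_BK$, and $\Gamma M_j$ can be computed using the $x_i$. By local duality over $B$, the dual of the local cohomology spectral sequence converges from the modules $\Ext^i_B(\pi_*M_j,\omega_B)$ to the homotopy of $(\Gamma M_j)^\vee=\Hom_R(M_j,D_X)$. The terms with $i>0$ are $B$-torsion, and $\omega_B\otimes_BK\cong K$. The edge map therefore gives a natural $H$-linear isomorphism
\[
\pi_*\Hom_R(M_j,D_X)_\fp\cong\Sigma^n\Hom_B(\pi_*M_j,K).
\]
As $H$ is Noetherian, the tower $\{\pi_*M_j\}$ is pro-isomorphic to $\{H/\fp^j\}$. In the colimit we find that $\Sigma^{-n}\pi_*\Gamma_\fp D_X$ is the $\fp$-power torsion submodule of the injective $H$-module $\Hom_B(H,K)$. This submodule is injective and $\fp$-local, and its socle $\Hom_B(H/\fp,K)$ is the graded residue field at $\fp$. Hence it is $I_\fp$.
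\end{proof}

\subsection{Ascent and descent}

\begin{lem}\label{lem:descent}
Let $f\colon X\to Y$ be a map of Noetherian spaces with homotopy fiber $F$.
\begin{enumerate}
\item If $X$ is Gorenstein and $H^*F$ is a finitely generated $H^*X$-module, then $Y$ is Gorenstein.
\item If $f$ is a finite covering, then $X$ is Gorenstein of shift $d$ if and only if $Y$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R=C^*X$ and $A=C^*Y$. As $\pi_1Y$ is a finite $p$-group, a local system of $k$-module spectra on $Y$ with finite-dimensional stalk is finitely built from the constant system. Its cochains therefore form a compact $A$-module, and taking cochains commutes with duals of such systems.

(1) We have $R\otimes_Ak\simeq C^*F$ by Eilenberg--Moore. Let $K$ be the Koszul complex over $R$ on a system of parameters. It is the cochain complex of a local system $\mathcal K$ on $X$. The stalk of $f_*\mathcal K$ is $K\otimes_RC^*F\simeq K\otimes_Ak$, which has finite total dimension $m>0$. So $K$ is compact over $A$, and
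\[
\Hom_A(k,A)\otimes_k(k\otimes_AK)\simeq\Hom_A(k,K)\simeq\Hom_R\big(C^*F\otimes_R\Hom_R(K,R),R\big).
\]
The module $M=C^*F\otimes_R\Hom_R(K,R)$ has dimension $m$. By Gorenstein duality for $X$, the spectrum $\Hom_R(M,R)\simeq\Hom_R(M,\Gamma R)$ is a shift of $M^\vee$. Comparing dimensions, $\Hom_A(k,A)$ is one-dimensional.

(2) The local system $f_*k$ is self-dual, so $\Hom_A(R,A)\simeq R$ as $R$-modules. If $D_Y\simeq\Sigma^{-d}A$, then $D_X\simeq\Hom_A(R,D_Y)\simeq\Sigma^{-d}R$. The converse follows from this and (1).
\end{proof}

\begin{lem}\label{lem:retract}
Let $Y\to X$ be a cohomologically finite map of Noetherian spaces such that $C^*X\to C^*Y$ has a $C^*X$-linear retraction. If $Y$ is Gorenstein of shift $d$ and $H^dD_X\ne0$, then $X$ is Gorenstein of shift $d$.
\end{lem}

\begin{proof}
Put $R=C^*X$. The module $D_X$ is a retract of $D_Y\simeq\Sigma^{-d}C^*Y$. A nonzero class in $H^dD_X$ gives a composite
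\[
\Sigma^{-d}R\to D_X\to\Sigma^{-d}C^*Y\to\Sigma^{-d}R
\]
which is nonzero in degree $d$, and hence is an equivalence. So $\Sigma^{-d}R$ is a summand of $D_X$. Now $\End_R(D_X)\simeq\Hom_R(\Gamma R,R)$ is the derived completion of $R$ at $\fm$. This is $R$, because $H^*X$ is bounded below and the parameters have positive degree. Hence $\pi_0\End_R(D_X)=k$, and $D_X$ is indecomposable.
\end{proof}

\section{Duality for $p$-local compact groups}

In this section we compute the dualizing module of a $p$-local compact group, determine the only possible Gorenstein shift, and prove that the conditions of the main theorem are sufficient.

\subsection{Recollections}\label{ssec:recall}
We follow the terminology of \cite{BLO07}. Let $\cF$ be a saturated fusion system over a discrete $p$-toral group $S$. Write $T\cong(\Z/p^\infty)^r$ for the identity component of $S$, and put $L=\Hom(\Z/p^\infty,T)$ and $W=\Aut_\cF(T)$. The centric linking system $\cL$ exists and is unique \cite{LL}. We write $X=B\cF=|\cL|^\wedge_p$ and $\theta\colon BS\to X$ for the canonical map. For $P\le S$, let $X_P$ be the component of $\theta|_{BP}$ in $\Map(BP,X)$. We call $\cF$ Gorenstein if $X$ is.

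We constantly use the extension axiom, most often in the following form: an isomorphism $P\to P'$ in $\cF$ with $P'$ fully centralized extends to $PC_S(P)$. We also need these results.

\begin{enumerate}
\item[(F1)] The system $\cF$ is generated by conjugation in $S$ and finitely many automorphisms of centric radical subgroups. If $P$ is an increasing union of subgroups $P_n$, then for large $n$ every morphism defined on a subgroup $P'\ge P_n$ extends uniquely to $\langle P',P\rangle$ \cite[Section 3]{BLO07}.
\item[(F2)] For $P$ discrete $p$-toral, every map $BP\to X$ is homotopic to $\theta\circ B\rho$ for a homomorphism $\rho\colon P\to S$, which is unique up to composition with a morphism of $\cF$. The component of the constant map is equivalent to $X$ \cite[Theorem 6.3]{BLO07}. If $P\le S$ is fully centralized, then $X_P\simeq BC_\cF(P)$ \cite{Gon}.
\item[(F3)] There are saturated systems $\cF_1\subseteq\cF_2\subseteq\cdots$ over finite groups $S_1\le S_2\le\cdots$ whose union consists of all the morphisms of $\cF$ between finite subgroups, and $X$ is the $p$-completed telescope of the spaces $B\cF_n$. Moreover, $H^*X$ is the ring of $\cF$-stable elements in $H^*S$ \cite{Gon}.
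\item[(F4)] The space $X$ is Noetherian, $H^*S$ is finite over $H^*X$, and $C^*X\to C^*BS$ has a $C^*X$-linear retraction, see \cite[Proposition 4.4]{BLO07} and \cite[Sections 4 and 5]{BCHV19}.
\item[(F5)] Restriction gives an isomorphism $H^*(X;\Z_p)[1/p]\cong\Q_p[L]^W$ \cite{BLO14b}.
\item[(F6)] If $X\to Y$ is a regular covering with finite group $\Delta$, then $Y^\wedge_p$ is the classifying space of a $p$-local compact group. Its Sylow subgroup contains $S$ as a normal subgroup, compatibly with the covering, and the quotient is a Sylow subgroup of $\Delta$ \cite[Theorem A and Section 7]{BLO14a}.
\item[(F7)] A $p$-compact group $G$ with Sylow subgroup $S$ has a saturated fusion system $\cF_S(G)$ whose classifying space is $BG$ \cite[Theorem 10.7]{BLO07}. It is Gorenstein, and its shift $\dim G$ is the top degree of $H^*G$ \cite[Section 10.2]{DGI}.
\end{enumerate}

By (F2), a map $B\cE\to B\cF$ under the classifying space of the Sylow subgroup of $\cE$ forces $\cE\subseteq\cF$.

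\subsection{The dualizing module}
An injection $P\to P'$ of finite groups induces a transfer $H^*P\to H^*P'$. Using these maps, define
\[
\Omega^*(\cF)=\colim_{P}H^*P,
\]
where the colimit is over the full subcategory of $\cF$ on the finite subgroups. Transfers commute with Steenrod operations and satisfy Frobenius reciprocity, so this is an unstable $H^*X$-module.

\begin{thm}\label{thm:dualizing}
There is an isomorphism of $H^*X$-modules $\Omega^*(\cF)\cong H^*D_X$.
\end{thm}

\begin{proof}
Put $R=C^*X$. For a finite $p$-group $P$, the norm map identifies $\Gamma C^*BP$ with $C_*BP$ \cite{Gre}, and under this identification restriction to a subgroup is the homology transfer. So $H^*D_{BP}=H^*P$, and injections induce the transfers in cohomology. The maps $BP\to X$ thus give a homomorphism $\Omega^*(\cF)\to H^*D_X$.

Suppose first that $S$ is finite. By \cite[Proposition 5.5 and Theorem 5.8]{BLO03} there are morphisms $\varphi_i\colon P_i\to S$ in $\cF$ with $\sum_i[S:P_i]\equiv1\pmod p$ such that $\omega=\sum_i\mathrm{tr}_{P_i}^S\circ\varphi_i^*$ projects $H^*S$ onto $H^*X$. Choosing homotopies $\theta\circ B\varphi_i\simeq\theta|_{BP_i}$ makes $\omega$ an $R$-linear self-map of $C^*BS$, whose telescope is $R$. Hence the composite
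\[
\pi_*\Gamma R\to\lim_P\pi_*\Gamma C^*BP\subseteq\pi_*\Gamma C^*BS\to\colim_\omega\pi_*\Gamma C^*BS
\]
is an isomorphism. On the limit, $\omega$ acts as $\sum_i\mathrm{tr}_{P_i}^S\mathrm{res}^S_{P_i}=1$, so the limit injects into the last group. The first map is therefore an isomorphism, and its dual is the one we want.

In general, (F3) gives $\Omega^*(\cF)=\colim_nH^*D_{B\cF_n}$. It suffices to show that $H^*X\to\{H^*B\cF_n\}$ is a pro-isomorphism of graded modules. Indeed, the local cohomology spectral sequence has a bounded number of columns, so $\pi_*\Gamma R\to\{\pi_*\Gamma C^*B\cF_n\}$ is then a pro-isomorphism too.

We first treat $S$ itself. For large $n$ the fiber of $BS_n\to BS^\wedge_p$ is a $p$-complete torus of rank $r$. For $m\gg n$ the map between the fibers is divisible by $p$ on fundamental groups, and so is zero in reduced cohomology. The Serre spectral sequence for $H^*(BS,BS_n)$ has at most $r$ nonzero rows, so a composite of $r$ such steps is zero on these relative groups. Thus $H^*S\to\{H^*S_n\}$ is a pro-isomorphism. In particular, the cohomology of a discrete $p$-toral group is detected on some finite subgroup.

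Now take finitely many generators $\psi_i\in\Aut_\cF(Q_i)$ as in (F1). Let $n$ be so large that $S_n$ detects $H^*S$ and that $\cF_n$ contains the restriction of each $\psi_i$ to a finite subgroup detecting $H^*Q_i$. For $m\gg n$, every $x\in H^*B\cF_m$ agrees on $S_n$ with some $y\in H^*S$. By the choice of $n$, the class $y$ is stable under the $\psi_i$, so $y\in H^*X$. Hence $H^*X$ maps isomorphically onto the image of $H^*B\cF_m\to H^*B\cF_n$, as required.
\end{proof}

\subsection{The Gorenstein shift}\label{ssec:shift}
From now on $p$ is odd. The roots of unity in $\Z_p$ then have order dividing $p-1$ and are distinct modulo $p$. So a reflection $s\in W$ has order dividing $p-1$, we have $T=T^s\times[T,s]$ with $[T,s]\cong\Z/p^\infty$, and $s$ fixes no nontrivial element of $T/T^s$.

Let $\nu$ be the number of reflections in $W$ and $W_0$ the subgroup they generate. For each reflection $s$ choose a primitive linear form $\alpha_s$ on $L$ with kernel $L^s$. Put $J=\prod_s\alpha_s$, and let $dx$ be a volume form on $L$.

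\begin{defn}
The system $\cF$ is \emph{oriented} if $W$ fixes $J\,dx$.
\end{defn}

The ring $\Q_p[L]^W$ is Cohen--Macaulay of dimension $r$, and its canonical module consists of the $W$-invariant polynomial $r$-forms. It is Gorenstein if and only if $\cF$ is oriented, and then $J\,dx$ generates the canonical module, see \cite{Wat} and \cite[Section 8]{Sta}. Linear forms and their differentials have degree $2$, so $J\,dx$ has degree $2\nu+2r$.

\begin{prop}\label{prop:shift}
If $\cF$ is oriented, then $H^{r+2\nu}D_X\ne0$. If $\cF$ is Gorenstein, then it is oriented and its shift is $r+2\nu$.
\end{prop}

\begin{proof}
Restriction to the Sylow subgroup is injective on $\Z_p$-cohomology for each $\cF_n$, and hence for $\cF$. By transfer to $T$, the torsion in $H^*(X;\Z_p)$ is killed by $|S/T|$. So a suitable $p$-power of any even degree class in $H^*X$ lifts to $\Z_p$, and we can lift a system of parameters $\mathbf x$.

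Let $Y$ be $X$ or its universal cover $\widetilde X$, and put $\mathbf D_Y=\Hom_{\Z_p}(\Gamma_{\mathbf x}C^*(Y;\Z_p),\Z_p)$. The Koszul complex of $C^*(Y;\Z_p)$ on $\mathbf x$ is of finite type and is finite modulo $p$, so it is perfect over $\Z_p$. The stable Koszul complex is filtered by shifts of it tending to infinity, and so is of finite type. It follows that $\mathbf D_Y$ is of finite type and that $\mathbf D_Y/p\simeq D_Y$. By (F5) it also follows that $H^j\mathbf D_X[1/p]$ is the degree $j+r$ part of the canonical module of $\Q_p[L]^W$. This proves the first claim.

Suppose that $X$ is Gorenstein of shift $d$. Then so is $\widetilde X$, by Lemma \ref{lem:descent}. As $H^{d+1}D_{\widetilde X}\cong H^1\widetilde X=0$, the generator of $H^dD_{\widetilde X}$ lifts to $\mathbf D_{\widetilde X}$, and the lift $u$ is a free generator over $H^*(\widetilde X;\Z_p)$. The finite $p$-group $\pi_1X$ acts trivially on $H^d\mathbf D_{\widetilde X}=\Z_pu$ because $p$ is odd. Inverting $p$ and taking invariants shows that $H^*\mathbf D_X[1/p]$ is free on $u$. So $\Q_p[L]^W$ is Gorenstein and $d+r=2\nu+2r$.
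\end{proof}

\begin{defn}
A \emph{core} of $\cF$ is a $p$-compact group $G$ with Sylow subgroup $S$, together with a map $BG\to B\cF$ under $BS$, such that the Weyl group of $\cF_S(G)$ contains every reflection of $W$.
\end{defn}

By Proposition \ref{prop:shift} applied to $\cF_S(G)$, the last condition is equivalent to $\dim G=r+2\nu$.

\begin{prop}\label{prop:sufficient}
If $\cF$ is oriented and has a core, then it is Gorenstein.
\end{prop}

\begin{proof}
By (F4), the map $BG\to X$ is cohomologically finite and $C^*X\to C^*BG$ has a retraction. Now apply Lemma \ref{lem:retract}, using (F7) and Proposition \ref{prop:shift}.
\end{proof}

\section{The Borel formula}\label{sec:borel}

In this section we extract a numerical consequence of the Gorenstein condition, and show that it controls fusion.

\subsection{Centralizers}
For $P\le S$, choose a fully centralized conjugate $P'$. Let $r(P)$ be the rank of $C_S(P')$, let $\nu(P)$ be the number of reflections in the Weyl group of $C_\cF(P')$, and put
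\[
d(P)=r(P)+2\nu(P).
\]
These numbers depend only on the $\cF$-conjugacy class of $P$. We use the same notation for elements. The following properties are immediate from the extension axiom and (F1).

\begin{enumerate}
\item[(D1)] If $P\le C_S(T)$, then $r(P)=r$, and $\nu(P)$ counts the reflections that extend to an $\cF$-automorphism of $PT$ fixing $P$ pointwise. If such a $P$ is conjugate into $T$, then $P\le T$.
\item[(D2)] If $P\ge T$, then $d(P)=\rk C_T(P)$, since the maximal torus of the centralizer is central in it.
\item[(D3)] If $P$ is an increasing union of subgroups $P_n$, then $P$ and $P_n$ have the same centralizer system for large $n$. In particular $d(P_n)=d(P)$.
\item[(D4)] If $t\in S$ is fully centralized, the function $d$ of $C_\cF(t)$ is $P\mapsto d(P\langle t\rangle)$.
\end{enumerate}

\begin{defn}
We call $\cF$ a \emph{Borel system} if, whenever $P\trianglelefteq P'\le S$ and $P'/P\cong(\Z/p)^2$,
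\begin{equation}\label{eq:borel}
d(P)+p\,d(P')=\sum_{P<U<P'}d(U).
\end{equation}
\end{defn}

Let $E$ be an elementary abelian $p$-group. Lannes' functor $\LT_E$ on unstable modules is exact and preserves colimits and tensor products \cite{Lan}. If $E\le S$ and $M$ is an unstable $H^*X$-module, we write $\LT_E(M;\iota)$ for the component of $\LT_EM$ that corresponds to the inclusion $\iota$.

\begin{lem}\label{lem:lannes}
If $E\le S$ is elementary abelian and fully centralized, there are compatible isomorphisms $\LT_E(H^*X;\iota)\cong H^*X_E$ and $\LT_E(\Omega^*(\cF);\iota)\cong\Omega^*(C_\cF(E))$.
\end{lem}

\begin{proof}
For a finite group $P$ we have $\LT_EH^*P\cong\bigoplus_{\rho\in\Rep(E,P)}H^*C_P(\rho)$, and this isomorphism is adjoint to pullback along the maps $E\times C_P(\rho)\to P$ \cite{Lan}. We claim that $\LT_E$ takes the transfer for $P\le P'$ to the sum of the transfers for $C_P(\rho)\le C_{P'}(\rho)$. To check this, pull a transferred class back to $E\times C_{P'}(\rho)$ and use the double coset formula. The orbits in $(P'/P)^E$ give the asserted terms. Any other orbit has a stabilizer $K$ that does not contain $E$. Its contribution factors through the transfer from $K$ to a subgroup $K\times\Z/p$, and that transfer is zero.

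It follows that $\LT_E(\Omega^*(\cF);\iota)$ is the colimit of $H^*C_P(\rho)$ over the pairs $(P,\rho)$ in which $P$ is finite and $\rho\in\Hom_\cF(E,P)$. The natural map $(C_P(\rho),\rho)\to(P,\rho)$ induces an isomorphism, so we may restrict to the pairs with $\rho(E)$ central in $P$. By the extension axiom, these form a category equivalent to that of the finite subgroups containing $E$ in $C_\cF(E)$. The colimit is therefore $\Omega^*(C_\cF(E))$.

The same argument with restrictions in place of transfers computes $\LT_E(H^*X;\iota)$, by (F2) and (F3). Here $\LT_E$ commutes with the limit because it is exact and $H^*X$ is pro-isomorphic to the tower of finite limits $H^*B\cF_n$.
\end{proof}

\begin{prop}\label{prop:elementary}
Let $\cF$ be Gorenstein and let $E\le S$ be elementary abelian. Then $X_E$ is Gorenstein. If $E$ has rank two, then \eqref{eq:borel} holds for $1\le E$.
\end{prop}

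\begin{proof}
We may take $E$ fully centralized. By Theorem \ref{thm:dualizing}, $\Omega^*(\cF)$ is free on a class $u$ of degree $d(1)$. So $M=\Omega^*(\cF)\otimes_{H^*X}H^*E$ is an unstable $H^*E$-module that is free of rank one. The component of $\LT_EM$ at the identity has the form $H^*E\otimes\Fix M$. By the localization theorem \cite{DW91,LZ}, the unit $M\to H^*E\otimes\Fix M$ becomes an isomorphism when the nonzero classes in $\beta H^1E$ are inverted. Hence $\Fix M$ is spanned by a single class $v$.

The functor $\LT_E$ commutes with the bar construction, and so with $\Tor$. By Lemma \ref{lem:lannes},
\[
\Omega^*(C_\cF(E))\otimes^{\mathbb L}_{H^*X_E}H^*E\simeq H^*E\otimes\Fix M .
\]
Tensoring down to $k$ shows that $\Omega^*(C_\cF(E))$ is free on one class of degree $|v|$. So $X_E$ is Gorenstein, and $|v|=d(E)$ by Proposition \ref{prop:shift}.

The unit sends $u$ to $e\otimes v$, where $e$ becomes invertible in the localization. Modulo nilpotents, $e$ is therefore a nonzero scalar times a product $y_1\cdots y_m$ of nonzero classes in $\beta H^1E$, and $2m=d(1)-d(E)$. Write the total Steenrod power of $u$ as $qu$ with $q\in H^*X$. Steenrod operations act trivially on $v$, so modulo nilpotents
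\[
q|_E=\prod_{i=1}^m(1+y_i^{p-1}).
\]
Thus $d(1)-d(E)$ can be read off from the degree of this polynomial, and the same applies to every subgroup $U\le E$. It follows that $d(1)-d(U)$ is twice the number of $i$ with $y_i|_U\ne0$. If $E$ has rank two, each $y_i$ vanishes on exactly one of the $p+1$ subgroups $U$ of order $p$. So $\sum_U(d(1)-d(U))=p\,(d(1)-d(E))$, which is \eqref{eq:borel}.
\end{proof}

\begin{thm}\label{thm:borel}
If $\cF$ is Gorenstein, then $X_P$ is Gorenstein of shift $d(P)$ for every $P\le S$, and $\cF$ is a Borel system.
\end{thm}

\begin{proof}
Suppose that $X_P$ is Gorenstein, and that $P\trianglelefteq P'\le S$ with $V=P'/P$ elementary abelian. Then $V$ acts on $BP\simeq EP'/P$, and hence on $X_P$. The Borel construction $Z=(X_P)_{hV}$ is $p$-complete. It is the classifying space of a $p$-local compact group by (F6), and it is Gorenstein by Lemma \ref{lem:descent}.

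The map $\theta|_{BP'}$ is a homotopy fixed point of $V$ on $X_P$, that is, a section $\sigma\colon BV\to Z$. By (F2), it embeds $V$ in the Sylow subgroup of $Z$. For $P\le U\le P'$, the space $X_U$ is a component of $(X_P)^{h(U/P)}$. It is therefore a component of the fiber of
\[
\Map(B(U/P),Z)_\sigma\to\Map(B(U/P),BV)_{\mathrm{incl}}\simeq BV,
\]
and so it is a finite covering of $Z_{U/P}$. By Proposition \ref{prop:elementary} and Lemma \ref{lem:descent}, $X_U$ is Gorenstein with the same shift as $Z_{U/P}$.

Induction on the order now shows that $X_P$ is Gorenstein for finite $P$, and (D3) extends this to all $P$. The shift is $d(P)$ by Proposition \ref{prop:shift}. Finally, \eqref{eq:borel} is the formula of Proposition \ref{prop:elementary} for the subgroup $V$ of $Z$.
\end{proof}

In particular, the fusion system of a $p$-compact group is a Borel system.

\subsection{Quotients}\label{ssec:quotients}
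Let $Q\le C_S(T)$ be an abelian normal subgroup of $S$, so that $\Aut_S(Q)$ is a finite $p$-group. Let $\cF^Q$ consist of the morphisms $P\to S$ that extend in $\cF$ to a morphism on $PQ$ acting on $Q$ by an element of $\Aut_S(Q)$. This is a saturated system over $S$ \cite[Theorem 2.3]{BLO14a}, and $\ov\cF=\cF^Q/Q$ is a saturated system over $\ov S=S/Q$ \cite[Lemma 1.17]{BLO24}.

\begin{prop}\label{prop:quotient}
With this notation the following hold.
\begin{enumerate}
\item There is a map $B\cF^Q\to B\cF$ under $BS$, and a fibration $BQ^\wedge_p\to B\cF^Q\to B\ov\cF$ whose pullback to $B\ov S{}^\wedge_p$ is $BS^\wedge_p$.
\item For $Q\le P\le S$ we have $\nu_{\ov\cF}(P/Q)=\nu(P)$ and $d_{\ov\cF}(P/Q)=d(P)-\rk C_Q(P)$. If $\cF$ is a Borel system, then so is $\ov\cF$.
\item If $\cF$ is Gorenstein, then so is $\ov\cF$.
\item If $\nu(Q)=\nu$ and $\ov\cF$ has a core, then so does $\cF$.
\end{enumerate}
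\end{prop}

\begin{proof}
We start with two remarks on a subgroup $P\ge Q$. First, $P$ is $\cF^Q$-conjugate to a fully $\cF$-centralized subgroup. Indeed, if $\varphi(P)$ is fully centralized, then $\varphi^{-1}\colon\varphi(Q)\to Q$ extends to a morphism $\psi$ on $\varphi(P)C_S(\varphi(Q))$, and $\psi\varphi$ is the identity on $Q$ and has fully centralized image. Second, let $K_P$ be the normal subgroup of $\Aut_{\cF^Q}(P)$ acting trivially on $P/Q$. It acts on $Q$ through a $p$-group, so all its elements have $p$-power order.

(1) Let $\cH$ be the set of $P\ge Q$ such that $P/Q$ is $\ov\cF$-centric. Its members are $\cF$-centric by the first remark. It contains every centric radical subgroup $P$ of $\cF^Q$. Indeed, such a $P$ contains the normal subgroup $Q$ and $K_P$ consists of inner automorphisms, so an element of $S$ that centralizes $P/Q$ lies in $P$. The morphisms of $\cL$ between members of $\cH$ that lie over $\cF^Q$ therefore form a linking system $\cL^Q$ for $\cF^Q$, whose completed nerve is $B\cF^Q$ \cite[Appendix A]{BLO14a}. This gives the first map.

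If $P\in\cH$ is fully normalized in $\cF^Q$, then $K_P\le\Aut_S(P)$, so $K_P$ is induced by the preimage of $Z(P/Q)$. Hence dividing the morphism sets of $\cL^Q$ by the free action of $Q$ gives a centric linking system $\ov\cL$ for $\ov\cF$. We obtain a fibration $BQ\to|\cL^Q|\to|\ov\cL|$ whose monodromy lies in $\Aut_S(Q)$. It is nilpotent modulo $p$, and so is preserved by $p$-completion.

(2) We may take $P$ fully normalized in $\cF^Q$. Then $P$ and $P/Q$ are fully centralized in $\cF$ and $\ov\cF$. The maximal tori of their centralizers are the identity component $T_P$ of $C_T(P)$ and $T_PQ/Q$. The Weyl group of $C_\cF(P)$ is finite and fixes $T_P\cap Q$. So it embeds in the Weyl group of $C_{\ov\cF}(P/Q)$, and the embedding preserves and detects reflections. A reflection in the latter group has order prime to $p$, so it lifts to an element of $\Aut_{\cF^Q}(PT_P)$ of order prime to $p$ that is trivial on $P/Q$. By the second remark this lift is trivial on $P$. This proves the two formulas. The function $P\mapsto\rk C_Q(P)$ gives the dimensions of the fixed subspaces of a $\Q_p$-representation, so it satisfies \eqref{eq:borel}.

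(3) Apply $\Map(BQ,-)$ to the fibration in (1). Since $C_{\cF^Q}(Q)=C_\cF(Q)$, (F2) gives a map $X_Q\to B\ov\cF$ whose fiber is a finite union of copies of $BQ^\wedge_p$. The cohomology of this fiber is finite over $H^*X_Q$ by (F4). Now use Theorem \ref{thm:borel} and Lemma \ref{lem:descent}.

(4) Pull the fibration back to a core $B\ov G$. The total space is the classifying space of a $p$-compact group $G$, and it maps to $B\cF$ under $BS$. As $G/S\simeq\ov G/\ov S$, the group $S$ is a Sylow subgroup of $G$. By (2), $\dim G=\dim\ov G+\rk Q=r+2\nu$.
\end{proof}

\subsection{Control of fusion}
For $z\in S$ let $T_z$ be the identity component of $C_T(z)$. In a Borel system the reflections alone decide whether $z$ has a conjugate with a larger $T_z$.

\begin{lem}\label{lem:regular}
Let $\cF$ be a Borel system and let $z\in S$ have order $p$. Then $r(z)>\rk T_z$ if and only if some reflection of $W$ fixes $T_z$ pointwise.
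\end{lem}

\begin{proof}
Both statements fail if $T_z=T$. Otherwise choose $z$-invariant subgroups $T_z=A_0<A_1<\cdots$ with union $T$ and successive indices $p$, and put $P_i=A_i\langle z\rangle$. Then $P_{i+1}/A_i\cong(\Z/p)^2$. The intermediate subgroups are $A_{i+1}$ and $p$ groups of the form $A_i\langle za\rangle$ with $a\in T$. The latter are all $T$-conjugate to $P_i$, because $T=T_z[T,z]$. So \eqref{eq:borel} says that $d(A_i)-p\,d(P_i)$ is independent of $i$. For large $i$ it equals $r-p\rk T_z$, by (D2) and (D3). Taking $i=0$ gives
\[
p\,\big(d(P_0)-\rk T_z\big)=2\nu(T_z).
\]
A morphism taking $z$ to a fully centralized element $z'$ extends to $C_S(z)$ and maps $T_z$ into $T_{z'}$, so $r(P_0)=r(z)$. If $r(z)>\rk T_z$, the left side is therefore positive. If $r(z)=\rk T_z$, the maximal torus of the centralizer of $P_0$ is central in it, and the left side is zero.
\end{proof}

\begin{prop}\label{prop:control}
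Let $\cE\subseteq\cF$ be Borel systems over $S$ whose Weyl groups contain the same reflections. Then $\cF$ is generated by $\cE$ and $N_\cF(T)$. In particular, a Borel system without reflections equals $N_\cF(T)$.
\end{prop}

\begin{proof}
We may assume $T\ne1$. Choose normal subgroups $1=Q_0<Q_1<\cdots$ of $S$ with union $T$ and successive indices $p$. We have $\cF^{Q_0}=\cF$, and $\cF^{Q_n}\subseteq N_\cF(T)$ for large $n$ by (F1). So it suffices to show that $\cF^{Q_n}$ lies in the system generated by $\cE$, $N_\cF(T)$, and $\cF^{Q_{n+1}}$.

The systems $\ov\cE=\cE^{Q_n}/Q_n$ and $\ov\cF=\cF^{Q_n}/Q_n$ are Borel by Proposition \ref{prop:quotient}. They have the same reflections, namely those that fix $Q_n$. By (F1) and the proof of Proposition \ref{prop:quotient}(1), we need only consider $\varphi\in\Aut_{\cF^{Q_n}}(P)$ where $P\ge Q_n$ and $\ov P$ is centric. Let $t\in Z(\ov S)$ generate $Q_{n+1}/Q_n$, so that $\varphi(t)\in Z(\ov P)$. Choose a morphism $\alpha\colon\ov P\to\ov S$ in $\ov\cE$ such that $z=\alpha\varphi(t)$ is fully centralized in $\ov\cE$.

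By Lemma \ref{lem:regular} for $\ov\cE$, no reflection fixes $\ov T_z$. By the same lemma for $\ov\cF$, the rank of $\ov T_z$ is $r_{\ov\cF}(z)=r_{\ov\cF}(t)=r$. So $C_{\ov S}(z)\ge\ov T$. Choose $\beta\colon C_{\ov S}(z)\to\ov S$ in $\ov\cF$ with $\beta(z)=t$.

Lift $\alpha$ to $\cE^{Q_n}$ and $\beta$ to $\cF^{Q_n}$. The lift of $\beta$ is defined on $T$, so it lies in $N_\cF(T)$. The composite $\beta\alpha\varphi$ acts trivially on $Q_{i+1}/Q_i$ for all $i\le n$. The elements of $\Aut_\cF(Q_{n+1})$ with this property form a $p$-group that contains the Sylow subgroup $\Aut_S(Q_{n+1})$, and so equals it. Hence $\beta\alpha\varphi$ lies in $\cF^{Q_{n+1}}$.

For the last statement take for $\cE$ the fusion system of the $p$-compact toral group $\Omega(BS^\wedge_p)$.
\end{proof}

\section{Recognizing $p$-compact groups}\label{sec:recognition}

In this section we construct the core. We first build a candidate from the normalizer of the maximal torus, and then compare it with $\cF$ by induction.

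\subsection{Maximal torus normalizers}\label{ssec:normalizers}
Suppose that $C_S(T)=T$. Then $\cN=\Aut_\cL(T)$ is an extension of $W$ by $T$ with Sylow subgroup $S$, and $N_\cF(T)=\cF_S(\cN)$. We write $\cN_0$ for the preimage of $W_0$. An element of $\cN$ is an automorphism $w$ of $T$ together with a class of homotopies from $\theta|_{BT}$ to $\theta\circ Bw$ \cite[Section 7]{BLO07}. Hence if $\cF'$ is saturated over $S'$, where $T\le S'\le S$, a map $B\cF'\to B\cF$ under $BS'$ induces an embedding $\cN'\le\cN$ that is the identity on $S'$. For a $p$-compact group $G$ the group $\cN_G$ is the discrete maximal torus normalizer. It is generated by $S$ and the preimages of the reflections, and its subgroup over the reflection subgroup is the normalizer in the identity component.

We use the following facts about $p$-compact groups at odd primes.

\begin{enumerate}
\item[(P1)] Every finite $\Z_p$-reflection group $(W_0,L)$ is the Weyl group of a unique connected $p$-compact group $G_0$ \cite[Theorem 1.1]{AGMV}. Its normalizer is the split extension $T\rtimes W_0$, and $H^1(W_0;T)=0$ \cite{And}.
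\item[(P2)] An isomorphism of maximal torus normalizers extends to an equivalence of $p$-compact groups, and a fibration with fiber $B\cN_G$ extends to one with fiber $BG$ \cite[Theorem 1.4]{AGMV}.
\item[(P3)] If $T^{W_0}=1$, then $G_0$ is a product of center-free simple groups \cite{DW95b}. Each factor is either the completion of an adjoint Lie group or is exotic and simply connected \cite[Theorem 1.2]{AGMV}.
\item[(P4)] The centralizer of $t\in T$ is a $p$-compact group whose Weyl group is the stabilizer of $t$ \cite{DW94,DW95a}. It is connected if $t$ has order $p$ and the ambient group is simply connected \cite[Theorem 1.9]{AGMV}.
\end{enumerate}

Assume now that $\cN_0$ splits over $T$. By (P1) and (P2), the fibration $B\cN_0\to B\cN\to B(W/W_0)$ extends to a fibration
\begin{equation}\label{eq:model}
BG_0\to Y\to B(W/W_0).
\end{equation}
Its restriction to the image of $S$ in $W/W_0$ is the classifying space of a $p$-compact group $G$ with Sylow subgroup $S$ and normalizer $\cN_0S$. We call $G$ the \emph{model} for $\cF$.

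\begin{lem}\label{lem:model}
Let $\cF$ be an oriented Borel system such that $C_S(T)=T$ and $\cN_0$ splits. If the model $G$ satisfies $\cF_S(G)\subseteq\cF$, then $B\cF\simeq Y^\wedge_p$ under $BS$. In particular, $G$ is a core of $\cF$.
\end{lem}

\begin{proof}
By (F6), $Y^\wedge_p=B\cF'$ for a saturated system $\cF'$ over a group $S'$ with the same rank and the same number of components as $S$. The map $BS\to B\cF'$ comes from a homomorphism $S\to S'$ that is injective on $T$. Its kernel centralizes $T$ and is therefore trivial, so the homomorphism is an isomorphism. We identify $S'$ with $S$.

The map $B\cN\to Y$ embeds $\cN$ in the corresponding group $\cN'$ for $\cF'$. By (F5) and \eqref{eq:model} the two Weyl groups have the same ring of invariants, so they are equal and $\cN=\cN'$. Thus $\cF'$ is oriented and has core $G$. By Proposition \ref{prop:sufficient} and Theorem \ref{thm:borel} it is a Borel system. Proposition \ref{prop:control} now shows that both $\cF$ and $\cF'$ are generated by $\cF_S(G)$ and $\cF_S(\cN)$. So $\cF=\cF'$, and the uniqueness of linking systems gives the equivalence.
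\end{proof}

\subsection{Reduction to the center-free case}
To treat both hypotheses of the main theorem together, call $\cF$ \emph{admissible} if it is Gorenstein, or if $p\ge5$ and it is an oriented Borel system. By Proposition \ref{prop:shift} and Theorem \ref{thm:borel}, every admissible system is oriented and Borel.

\begin{lem}\label{lem:admissible}
Let $\cF$ be admissible. Then $C_\cF(t)$ is admissible for every fully centralized $t\in T$ of order $p$. So is $\cF^Q/Q$, for every $Q$ as in Section \ref{ssec:quotients} with $\nu(Q)=\nu$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:borel}, (D4), and Proposition \ref{prop:quotient}, only the orientation has to be checked. View $t$ as an element of $L/p$. A reflection $s$ fixes $t$ exactly when $\alpha_s(t)=0$. Let $J'$ be the product of the remaining $\alpha_s$. The stabilizer of $t$ multiplies $J'$ by roots of unity. These are $1$ modulo $p$ because $J'(t)\ne0$, so they equal $1$. Hence the stabilizer fixes $(J/J')\,dx$.

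The quotient $\cF^Q/Q$ has the same polynomial $J$ as $\cF$. The Weyl group of $\cF^Q$ acts on the lattice of $Q$ through a $p$-group, and so with determinant $1$. Hence the quotient is oriented.
\end{proof}

\begin{lem}\label{lem:selfcentralizing}
Let $\cF$ be a Borel system with $T^{W_0}=1$ and $C_S(T)\ne T$. Then there is a subgroup $Q\le Z(S)$ of order $p$ with $Q\cap T=1$ and $\nu(Q)=\nu$.
\end{lem}

\begin{proof}
Choose $T<B\le C_S(T)$ with $B/T$ central of order $p$ in $S/T$. Then $B\cong T\times\Z/p$. Let $\cA$ be the group of $\cF$-automorphisms of $B$ that are trivial on $B/T$. We claim that $\cA\to W$ is injective and that its image contains $W_0$.

Let $H=T^s$ for a reflection $s$. The pointwise stabilizer $W_H$ is cyclic of some order $m$ with $1<m<p$. Let $V/H\cong(\Z/p)^2$ be the $p$-torsion subgroup of $B/H$. The groups between $H$ and $V$ are $V\cap T$ and $p$ groups $U$ with $UT=B$. No reflection fixes $V\cap T$, so \eqref{eq:borel} and (D1) give
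\[
\sum_U\nu(U)=m-1.
\]
An element of the kernel of $\cA\to W$ has the form $b\mapsto b\chi(b)$ for a homomorphism $\chi\colon B/T\to T$. If the image of $\chi$ were not in $H$, this element would permute the groups $U$ transitively, and $p$ would divide $m-1$. So the image of $\chi$ lies in every $H$, and hence in $T^{W_0}=1$. This proves injectivity.

Each of the $m-1$ reflections in $W_H$ now has at most one extension in $\cA$, and that extension fixes at most one $U$ pointwise. By the displayed formula and (D1), they all extend. This proves the claim.

We may thus regard $W_0$ as a normal subgroup of $\cA$, which contains $\Aut_S(B)$. Since $T^{W_0}$ and $H^1(W_0;T)$ vanish, $Q=B^{W_0}$ is a complement to $T$ in $B$. It is normal in $S$ and has order $p$, so it is central. Finally $\nu(Q)=\nu$ by (D1).
\end{proof}

\subsection{The center-free case}
In this subsection $\cF$ is admissible and satisfies
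\begin{equation}\label{eq:hyp}
\begin{gathered}
\nu>0,\qquad T^{W_0}=1,\qquad C_S(T)=T,\\
\text{$C_\cF(t)$ has a core for every fully centralized $t\in T$ of order $p$.}
\end{gathered}
\end{equation}
By (P3) we have $G_0=G_1\times\dots\times G_\ell$ with each $G_i$ center-free and simple. Correspondingly $W_0=\prod W_i$ and $T=\prod T_i$.

\begin{lem}\label{lem:split}
The extension $\cN_0$ splits over $T$.
\end{lem}

\begin{proof}
Since $H^0(W_i;T_i)$ and $H^1(W_i;T_i)$ vanish, restriction gives $H^2(W_0;T)\cong\bigoplus_iH^2(W_i;T_i)$. If $W_i$ has a nontrivial normal subgroup of order prime to $p$, then that subgroup has no nontrivial fixed points on $T_i$ by irreducibility, and $H^2(W_i;T_i)=0$. By the Shephard--Todd classification this applies unless $W_i$ is a Coxeter group of type $A_n$ with $n\ge2$ or of type $E_6$. Indeed, in all other cases one can use the center, or the diagonal subgroup of an imprimitive group. It remains to split $\cN$ over such a Coxeter factor $W_i$.

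Suppose first that $r\ge3$. Any two reflections then fix a common element $t\in T$ of order $p$, which after conjugating in $\cN$ we may take fully centralized. The normalizer of a core of $C_\cF(t)$ embeds in $\cN$. So by (P1), $\cN$ splits over the subgroup generated by the two reflections.

We now lift the simple reflections of $W_i$ to involutions of $\cN$, moving outward from one vertex of the Coxeter diagram, which is a tree. Suppose that $s$ has been lifted and that $s'$ is a new neighbor. All involutions over $s$ are $T$-conjugate, so some splitting over $\langle s,s'\rangle$ contains the chosen lift of $s$. We use this splitting to lift $s'$. The relations for adjacent vertices then hold. If $s$ and $s'$ are not adjacent, their lifts differ from a commuting pair of lifts by elements of $[T,s]$ and $[T,s']$. Each of these groups is fixed by the other reflection, so the lifts commute. All the Coxeter relations hold, and we have a splitting.

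There remains the case $r=2$, $W_0=\Sigma_3$, $p=3$, in which $\cF$ is Gorenstein of shift $8$. Here $W\le\Sigma_3\times\{\pm1\}$, and $-1\notin W$ since it would produce further reflections. So $W=\Sigma_3$ and $\cN=S\rtimes\Z/2$. Suppose that $\cN$ does not split. Then neither does $S$, so every element of order $3$ lies in $T$. Let $t$ generate $Z(S)\cong\Z/3$. No reflection fixes $t$, so $C_\cF(t)\subseteq N_\cF(T)$ by Proposition \ref{prop:control}. An automorphism of a centric subgroup sends $t$ into $T$, and so by the extension axiom it can be corrected by a morphism of $N_\cF(T)$ to fix $t$. Hence $\cF=\cF_S(\cN)$.

It follows that $\Omega^*(\cF)$ is the module of $\Z/2$-coinvariants of $\Omega^*(\cF_S(S))$. The latter is free over $H^*S$ on a class $u$ of degree $2$, by (F7). The class $h\in H^1S$ inflated from $S/T$ changes sign under $\Z/2$, so either $u$ or $hu$ is nonzero in the coinvariants. But $\Omega^*(\cF)$ vanishes below degree $8$, a contradiction.
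\end{proof}

The model $G$ is therefore defined. We put $\cE=\cF_S(G)$, and note that $N_\cE(T)=\cF_S(\cN_0S)$ is contained in $\cF$.

\begin{lem}\label{lem:toral}
Let $\varphi\colon P\to S$ be a morphism of $\cE$. If there is an element $t\in Z(P)\cap T$ of order $p$ with $\varphi(t)\in T$, then $\varphi$ lies in $\cF$.
\end{lem}

\begin{proof}
Both $t$ and $\varphi(t)$ can be moved to the same fully $\cE$-centralized element by morphisms defined on their centralizers. These morphisms lie in $N_\cE(T)$. So we may assume that $t$ is fully centralized in $\cE$ and that $\varphi$ lies in $C_\cE(t)$, which is the fusion system of the $p$-compact group $C_G(t)$.

By the extension axiom there is $n\in\cN$ such that $t'=ntn^{-1}$ is fully centralized in $\cF$ and $nC_S(t)n^{-1}\le C_S(t')$. Let $G'$ be a core of $C_\cF(t')$. The normalizer of $C_G(t)$ is the subgroup of $\cN$ generated by $C_S(t)$ and the preimages of the reflections fixing $t$. The normalizer of $G'$ has the same description in terms of $t'$. So conjugation by $n$ identifies the normalizer of $C_G(t)$ with that of a union of components of $G'$. By (P2) we obtain a map
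\[
BC_G(t)\to BG'\to BC_\cF(t')\to B\cF
\]
whose restriction to $BC_S(t)$ is homotopic to $\theta\circ Bc_n$, and hence to $\theta$. Therefore $C_\cE(t)\subseteq\cF$.
\end{proof}

\begin{prop}\label{prop:centerfree}
Under the hypotheses \eqref{eq:hyp}, the model $G$ is a core of $\cF$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:model} we must show that $\cE\subseteq\cF$. It suffices to prove the following statement.
\begin{itemize}
\item[$(*)$] If $z\in S$ has order $p$ and is $\cE$-conjugate into $T$, then there is a morphism $\alpha\colon C_S(z)\to S$ that lies in both $\cE$ and $\cF$ and satisfies $\alpha(z)\in T$.
\end{itemize}
Indeed, fix $c\in Z(S)\le T$ of order $p$. If $\varphi$ is an $\cE$-automorphism of an $\cE$-centric subgroup, apply $(*)$ to $z=\varphi(c)$. Then $\alpha\varphi$ lies in $\cF$ by Lemma \ref{lem:toral}, and hence so does $\varphi$.

\smallskip
\emph{Step 1: enlarging $T_z$.} We prove $(*)$ by downward induction on $\rk T_z$. If $T_z=T$, then $z\in T$ and there is nothing to prove. Otherwise, suppose that there are an element $t\in T\cap Z(C_S(z))$ of order $p$ and a reflection fixing both $t$ and $T_z$. Take $\gamma\colon C_S(t)\to C_S(t')$ in $\cE$ with $t'=\gamma(t)$ fully centralized. By Lemma \ref{lem:regular} for the Borel system $C_\cE(t')$, a fully centralized conjugate $z'$ of $\gamma(z)$ in that system has $\rk T_{z'}>\rk T_z$. The extension axiom gives a morphism $C_S(z)\to C_S(z')$ in $\cE$ with $z\mapsto z'$ and $t\mapsto t'$. It lies in $\cF$ by Lemma \ref{lem:toral}, and induction proves $(*)$ for $z$.

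Such a $t$ exists if $T_z\ne1$. For $C_S(z)$ fixes an element of order $p$ in $T_z$, and some reflection fixes $T_z$ by Lemma \ref{lem:regular} for $\cE$. If $T_z=1$ and some reflection fixes $c$, we can take $t=c$. So we may assume from now on that $T_z=1$ and that no reflection fixes $c$.

\smallskip
\emph{Step 2: every $G_i$ is $PU(p)^\wedge_p$.} Since $z$ is $\cE$-conjugate into $T$, it lies in $\cN_0$. So each $W_i$ contains an element of order $p$ without nonzero fixed vectors. Let $c_i\in T_i$ be the component of $c$. Its stabilizer in $W_i$ contains a Sylow $p$-subgroup and no reflection. Hence this stabilizer is nontrivial, and it is the group of components of $C_{G_i}(c_i)$. By (P3) and (P4), $G_i$ is the completion of an adjoint Lie group with $p$-torsion in its fundamental group. So it is $PU(n)$ with $p\mid n$, or $E_6$ with $p=3$. In the adjoint group $E_6$ the centralizer of an element has at most three components, whereas $81$ divides the order of the Weyl group. In $\Sigma_n$ an element of order $p$ has a nonzero fixed vector unless $n=p$.

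Write $\cN_1=T_1\rtimes\Sigma_p$ and $S_1=T_1\rtimes\langle x\rangle$, where $x$ is a $p$-cycle. The group $\cN_0=\cN_1^\ell$ has trivial center, and $\Out(\cN_0)=N_{GL(L)}(W_0)/W_0=\Z_p^\times\wr\Sigma_\ell$ by (P1). As $\Z_p^\times$ has no $p$-torsion, Shapiro's lemma shows that every finite $p$-subgroup of this wreath product is conjugate into $\Sigma_\ell$. Using (P2), we may therefore assume that
\[
\cN_0S=\cN_1^\ell\rtimes\pi,\qquad S=S_1^\ell\rtimes\pi,\qquad BG=B(PU(p)^\ell\rtimes\pi)^\wedge_p
\]
for a $p$-group $\pi$ that permutes the factors.

Let $y$ generate $Z(S_1)\cong\Z/p$, and put $E=\langle x,y\rangle=C_{\cN_1}(x)$ and $A=E^\ell$. All elements of $S_1\smallsetminus T_1$ are conjugate in $\cN_1$. So $z$ is $\cN_0$-conjugate to $(x,\dots,x)$, whose centralizer in $\cN_0S$ is $A\rtimes\pi\le S$. We may thus take $z=(x,\dots,x)$. Let $\sigma$ be the automorphism of $E$ with $\sigma(x)=y$ and $\sigma(y)=x^{-1}$. It has order $4$, and it is a conjugation in $PU(p)$, because the normalizer of $E$ there induces $SL(E)$. It remains to show that $\cF$ contains the automorphism of $A\rtimes\pi$ that is $\sigma$ on every factor and the identity on $\pi$.

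\smallskip
\emph{Step 3: $A$ is $\cF$-centric.} The element $t=(y,\dots,y)\in A$ is central in $S$ and is fixed by no reflection. A fully centralized conjugate of $A$ can be reached by a morphism of $C_\cF(t)$, and $C_\cF(t)\subseteq\cF_S(\cN)$ by Proposition \ref{prop:control}. So it suffices to show that every $p$-element of $C_\cN(A)$ lies in $A$. Such an element normalizes each factor of $\cN_0$. Its image in $\cN/\cN_0\le\Z_p^\times\wr\Sigma_\ell$ is therefore trivial, and it lies in $C_{\cN_0}(A)=A$.

\smallskip
\emph{Step 4: the case $\ell=1$.} By Lemma \ref{lem:regular} for $\cF$ we have $r(x)>0$, so a fully centralized $\cF$-conjugate of $x$ lies in $T$. There is thus a morphism $\varphi\colon E=C_S(x)\to S$ in $\cF$ with $\varphi(x)\in T$. The group $\varphi(E)$ is centric, so it is not contained in $T$, and hence it is $T$-conjugate to $E$. We obtain an element of $\Aut_\cF(E)$ that sends $\langle x\rangle$ to $\langle y\rangle$. It does not normalize the group of transvections $\Aut_S(E)$. Two distinct Sylow $p$-subgroups of $GL(E)$ generate $SL(E)$, so $\sigma\in\Aut_\cF(E)$.

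\smallskip
\emph{Step 5: the case $\ell\ge2$.} By Step 3, $M=\Aut_\cL(A)$ is a finite group containing $N_S(A)$, with $M/A=\Aut_\cF(A)$. For $A\le P\le N_S(A)$, the $\cF$-automorphisms of $P$ that preserve $A$ are the conjugations by elements of $N_M(P)$.

Let $\pi_i\le\pi$ be the stabilizer of the index $i$. Let $\sigma_i$ be the automorphism of $A\rtimes\pi_i$ that is $\sigma$ on the $i$th factor and the identity on the other factors and on $\pi_i$. It lies in $\cE$. It fixes the central element whose $i$th coordinate is $1$ and whose other coordinates are $y$, so it lies in $\cF$ by Lemma \ref{lem:toral}. Choose $m_i\in M$ inducing it. Since $m_i^4\in A$, we can replace $m_i$ by a power so that it has order $4$. Make this choice for one index in each $\pi$-orbit, and put $m_{g(i)}=gm_ig^{-1}$ for $g\in\pi$. This is well defined because $m_i$ centralizes $\pi_i$.

By the Schur--Zassenhaus theorem, $\langle A,m_1,\dots,m_\ell\rangle=A\rtimes(\Z/4)^\ell$. Write $m_i=a_i\tau_i$ with $a_i\in A$ and $\tau_i$ in the complement. Here $\tau_i$ acts only on the $i$th factor of $A$, so $m_i^4=1$ forces $a_i$ to lie in that factor. The $m_i$ therefore commute. Their product centralizes $\pi$ and acts as $\sigma$ on every factor of $A$. This is the automorphism required in Step 2, and $(*)$ is proved.
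\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $p$ be odd and let $\cF$ be a saturated fusion system over a discrete $p$-toral group. The following are equivalent.
\begin{enumerate}
\item $\cF$ is Gorenstein.
\item $C^*B\cF$ satisfies local Gorenstein duality.
\item $\cF$ is oriented and has a core $G$.
\end{enumerate}
The shift is then $r+2\nu=\dim G$. These conditions imply the following one, and for $p\ge5$ they are equivalent to it.
\begin{enumerate}
\item[(4)] $\cF$ is an oriented Borel system.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma \ref{lem:local}, and (3) implies (1) by Proposition \ref{prop:sufficient}. Proposition \ref{prop:shift} and Theorem \ref{thm:borel} give the shift and show that (1) implies (4). It remains to show that every admissible system has a core. We use induction on the pair $(\nu,|S/T|)$, ordered lexicographically.

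If $\nu=0$, then $\Omega(BS^\wedge_p)$ is a core. Otherwise put $Q=T^{W_0}$. By Lemma \ref{lem:admissible} and Proposition \ref{prop:quotient} we may replace $\cF$ by $\cF^Q/Q$, which does not change the pair. As $W_0$ is generated by elements of order prime to $p$, we have $\Hom(W_0,Q)=0$, and so $(T/Q)^{W_0}=1$. We may thus assume that $T^{W_0}=1$.

If $C_S(T)\ne T$, take $Q$ as in Lemma \ref{lem:selfcentralizing}. Then $\cF^Q/Q$ is admissible, has the same $\nu$, and has fewer components. It has a core by induction, and so does $\cF$ by Proposition \ref{prop:quotient}.

If $C_S(T)=T$, then \eqref{eq:hyp} holds by induction, since the systems $C_\cF(t)$ are admissible and have fewer reflections than $\cF$. Now apply Proposition \ref{prop:centerfree}.
\end{proof}

\begin{thm}\label{thm:structure}
Let $\cF$ be Gorenstein with core $G$. Then $\cF$ is generated by $\cF_S(G)$ and $N_\cF(T)$. If $C_S(T)=T$, then $B\cF\simeq Y^\wedge_p$ for a fibration $BG_0\to Y\to B(W/W_0)$, where $G_0$ is the identity component of $G$.
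\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{thm:borel} and Proposition \ref{prop:control}. If $C_S(T)=T$, the normalizer of $G$ is $\cN_0S$. So $\cN_0$ splits by (P1), and $G$ is equivalent to the model under $BS$ by (P2). Now apply Lemma \ref{lem:model}.
\end{proof}

\section{Consequences and examples}

We close with some special cases of the main theorem, and with examples showing that its conditions cannot be weakened. The prime $p$ is still odd.

\subsection{Analogs of classical theorems}

\begin{cor}\label{cor:cst}
The space $B\cF$ is the classifying space of a connected $p$-compact group if and only if $\cF$ is Gorenstein, $C_S(T)=T$, and $W$ is generated by reflections.
\end{cor}

\begin{proof}
The conditions are necessary by (F7) and \cite{DW94}. They are sufficient by Theorem \ref{thm:structure}, since $W=W_0$.
\end{proof}

At the other extreme we obtain a version of Watanabe's theorem. Its last assertion concerns fusion alone.

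\begin{cor}
If $W$ contains no reflections, then $\cF$ is Gorenstein if and only if $W\le SL(L)$. Whenever $W\le SL(L)$, the torus $T$ is normal in $\cF$.
\end{cor}

\begin{proof}
If there are no reflections, then $\Omega(BS^\wedge_p)$ is a core, and $\cF$ is oriented exactly when $W\le SL(L)$. A subgroup of $SL(L)$ has no reflections, so the second claim follows from Theorem \ref{thm:structure}.
\end{proof}

For $r=0$ this recovers duality for $p$-local finite groups \cite{CCM,BCHV21}. It is shown in \cite[Section 5]{BCHV21} that the fiber of a homotopy monomorphism from $B\cF$ to the classifying space of a $p$-compact group satisfies Poincar\'e duality exactly when $\cF$ is Gorenstein. We deduce the following.

\begin{cor}
The homotopy fiber of a unitary embedding $B\cF\to BU(n)^\wedge_p$ is a mod $p$ Poincar\'e duality space if and only if $\cF$ is oriented and has a core.
\end{cor}

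\subsection{Exotic examples}
Call $\cF$ \emph{connected} if every element of $S$ is conjugate into $T$. As in \cite{GLR}, a system of positive rank is \emph{simple} if all its proper normal subsystems are finite.

\begin{cor}\label{cor:simple}
If $\cF$ is connected and Gorenstein, then a core $G$ of $\cF$ is connected, $W/W_0$ has order prime to $p$, and $\cF_S(G)$ is normal in $\cF$. In particular, a simple connected system of positive rank is Gorenstein if and only if it is the fusion system of a $p$-compact group.
\end{cor}

\begin{proof}
We have $C_S(T)=T$ by (D1). Both $\cF_S(G)$ and $\cF_S(\cN)$ preserve $S\cap\cN_0$, so $\cF$ does too by Theorem \ref{thm:structure}. As $\cF$ is connected, $S\le\cN_0$, which gives the first two claims. By the Frattini argument $\cN=\cN_0N_\cN(S)$, so $\cF$ is generated by $\cF_S(G)$ and $\Aut_\cN(S)$. These automorphisms of $S$ extend to $\cN_0=\cN_G$, and so they normalize $\cF_S(G)$ by (P2). Hence $\cF_S(G)$ is normal.
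\end{proof}

\begin{ex}
For every odd $p$, Gonz\'alez, Lozano, and Ruiz \cite{GLR} construct a simple system over $S=(\Z/p^\infty)^{p-1}\rtimes\Z/p$ that does not come from a $p$-compact group. It has a centric subgroup $V\cong(\Z/p)^2$ in which all subgroups of order $p$ are conjugate to $Z(S)$. Every element outside $T$ is $S$-conjugate into $V$, so the system is connected. By Corollary \ref{cor:simple} it is not Gorenstein.

For $p=3$ the Weyl group is $GL_2(\F_3)$, which is generated by its twelve reflections. The rational cohomology is then polynomial, so the system is oriented. Here the failure of Borel's formula is easy to see: we have $d(1)=26$ and $d(V)=0$, whereas \eqref{eq:borel} would require $d(1)=4\,d(Z(S))$.
\end{ex}

\begin{ex}\label{ex:nonsplit}
Let $p=3$ and let $T=(\Z/3^\infty)^3/(\Z/3^\infty)$ be the discrete maximal torus of $PU(3)$. Then $H^2(\Sigma_3;T)\cong H^3(\Sigma_3;\Z/3^\infty)\cong\Z/3$. Let $\cN$ be a nonsplit extension of $\Sigma_3$ by $T$, and put $\cF=\cF_S(\cN)$. This system is oriented, since its Weyl group is a reflection group.

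It is also a Borel system, because $d(P)$ is the real dimension of the $P$-fixed subspace of $\mathfrak t\oplus\mathrm{Ind}_T^S\alpha$. Here $\mathfrak t$ is the real reflection representation and $\alpha$ is a root. For $P\le T$ this follows from (D1). Any other $P$ contains an element outside $T$. The cube of that element generates $Z(S)$, on which no root is trivial, so both numbers are zero.

However, $\cF$ has no core, since by (P1) a core would split $\cN$. So $\cF$ is not Gorenstein, and condition (4) of Theorem \ref{thm:main} is not sufficient at $p=3$.
\end{ex}

\end{document}
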